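\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\newtheorem{ques}[tm]{Question}
\swapnumbers
\theoremstyle{plain}
\newtheorem{clm}{Claim}

\newcommand{\Mm}{\mathscr M}
\newcommand{\Ff}{\mathscr F}
\newcommand{\Ii}{\mathscr I}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Tt}{\mathcal T}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\itto}{\dashrightarrow}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\AC}{\mathrm{AC}}
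\newcommand{\DC}{\mathrm{DC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\Mint}{\Mm^{\mathrm{int}}_{\delta\text{-}\mathrm{cc}}}
\newcommand{\Mext}{\Mm^{\mathrm{ext}}_{\delta\text{-}\mathrm{cc}}}

\title{Choice and chain conditions in the local mantles of $L[x]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assume there is a Woodin cardinal with a measurable above it, and let
$x\geq_T M_1^\#$ be a real. Schlutzenberg computed the $\eta$-mantle
$\Mm_\eta$ of $L[x]$ for limit cardinals $\eta$ of uncountable cofinality,
and left open whether it models $\ZFC$ when the cofinality is $\om$.

We analyze $\Mm_\eta$ for every limit cardinal $\eta$. If $\eta$ has
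uncountable cofinality in some ${<\eta}$-ground, then $\Mm_\eta$ is a strategy
mouse with a Woodin cardinal. Otherwise it models $\ZF+\DC+\neg\AC_{\om_1}$.
Both alternatives occur at cardinals of cofinality $\om$. For singular $\eta$
we also show that $\Mm_{\eta^+}=\Mm_\eta$.

We further compute the $\delta$-cc mantle of $L[x]$ for every uncountable
regular $\delta$, with no determinacy hypothesis. Its Woodin cardinal is
$\delta^+$ if $\delta$ is weakly compact, and $\delta^{++}$ otherwise.
\end{abstract}

\section{Introduction}

Our background references are \cite{FHR} for set-theoretic geology,
\cite{outline} for inner model theory, and \cite{SW} for Woodin's computation
of $\HOD^{L[x,G]}$. The notation is mostly that of Schlutzenberg's paper
\cite{LM}, whose main theorem is our starting point.

\begin{dfn}
For a ground $W$, let $\size(W)$ be the least $W$-cardinality of a forcing
by which $W$ extends to $V$. For a cardinal $\kappa$, $W$ is a
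\emph{${<\kappa}$-ground} if $\size(W)<\kappa$, and $\Mm_\kappa$ denotes the
intersection of the ${<\kappa}$-grounds.

For regular $\delta>\om$, a ground $W$ is \emph{internally}
(\emph{externally}) \emph{$\delta$-cc} if it extends to $V$ by a forcing
which has the $\delta$-cc in $W$ (in $V$). The intersections of these two
families of grounds are $\Mint$ and $\Mext$.
\end{dfn}

Usuba \cite{Usuba} proved that $\Mm_\kappa\models\ZF$ for strong limit
$\kappa$, and asked whether $\Mm_\kappa$ always models $\ZFC$. Lietz
\cite{Lietz} forced counterexamples in which $\kappa$ is Mahlo, is $\om_1$,
or is the successor of an uncountable regular cardinal. Positive results at
large cardinals are discussed in \cite{CP}.

The full mantle of $L[x]$, for $x$ in a cone, was identified by Fuchs and
Schindler \cite{FS}. Schlutzenberg \cite[Theorem 1.2]{LM} then computed two
families of local mantles of $L[x]$. The first consists of the $\Mm_\eta$ for
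limit cardinals $\eta$ of uncountable cofinality in $L[x]$. Whether $\ZFC$
holds at the other limit cardinals is left open at the end of
\cite[\S4]{LM}, and successor cardinals are not treated. The second consists
of the $\delta$-cc mantles for regular $\delta$ up to the least Mahlo
cardinal. There, a form of Turing determinacy is used to locate the Woodin
cardinal.

We remove both restrictions on the cardinal, as well as the determinacy
assumption, and we also treat successors of singular cardinals. Here is the
result in a form which does not refer to mice. We write $\AC_{\om_1}$ for the
statement that every $\om_1$-sequence of nonempty sets has a choice function.

\begin{tm}\label{tm:coarse}
Suppose there is a Woodin cardinal with a measurable cardinal above it. Then
for a Turing cone of reals $x$, the following hold in $L[x]$, where cardinal
successors are computed in $L[x]$.
\begin{enumerate}
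\item\label{c:limit} Let $\eta>\om$ be a limit cardinal.
\begin{enumerate}
\item\label{c:a} If $\cof^W(\eta)>\om$ for some ${<\eta}$-ground $W$, then
$\Mm_\eta$ models $\ZFC+\GCH$, its least measurable is $\eta$, and its only
Woodin cardinal is $\eta^+$. It is an internally $\eta^+$-cc ground, by a
forcing $\sub\eta^+$.
\item\label{c:b} Otherwise
$\Mm_\eta\models\ZF+\DC+\neg\AC_{\om_1}+{}$``$\cof(\eta)=\om$''.
\end{enumerate}
\item\label{c:succ} If $\eta$ is singular, then $\Mm_{\eta^+}=\Mm_\eta$.
\item\label{c:reg} Let $\delta>\om$ be regular. Put $\delta'=\delta^+$ if
$\delta$ is weakly compact, and $\delta'=\delta^{++}$ if not. Then
$\Mint=\Mext$ models $\ZFC+\GCH$, its least measurable is $\delta$, and its
only Woodin cardinal is $\delta'$. It is an internally $\delta'$-cc ground,
by a forcing $\sub\delta'$.
\end{enumerate}
\end{tm}

The dividing line in part \ref{c:limit} is not the cofinality of $\eta$ in
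$L[x]$. Recall that $M_1$ is the least iterable proper class mouse with a
Woodin cardinal. The cone above can be taken to be that of $M_1^\#$, and then
$\om_1^{M_1}$ is countable in $L[x]$.

\begin{cor}\label{cor:least}
Let $x\geq_T M_1^\#$ and $\theta=\om_1^{M_1}$. In $L[x]$, the least
uncountable limit cardinal $\eta$ such that $\Mm_\eta\models\AC$ is
$\aleph_\theta$, which has cofinality $\om$. In particular, Choice fails in
$\Mm_{\aleph_\om}=\Mm_{\aleph_{\om+1}}$.
\end{cor}

Thus Usuba's question also has a negative answer at singular cardinals and
their successors, which are not among the cases of \cite{Lietz}.

We turn to the finer statements. An \emph{iterate} will always be a
non-dropping iterate $P$ of $M_1$, and $\delta^P$ is its Woodin cardinal. Let
$\Ff_{<\kappa}$ (respectively $\Ff_{\leq\kappa}$) consist of the iterates
$P\sub L[x]$ with $\delta^P<\kappa$ (respectively $\delta^P\leq\kappa$). When
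such a family is directed, we write $M_\infty$ for its direct limit,
$\delta_\infty$ for $\delta^{M_\infty}$, and $M_\infty[*]$ for the associated
strategy mouse, which is called $M_\infty[\Sigma_\infty]$ in the theorems of
\cite{LM}. We recall the details in \S\ref{sec:background}.

In the next two theorems we assume that $M_1^\#$ exists and is fully
iterable, and that $x$ is a real such that $M_1|\delta^{M_1}$ is a countable
element of $L[x]$. Grounds, mantles and cardinals are those of $L[x]$.

\begin{tm}\label{tm:limit}
Let $\eta>\om$ be a limit cardinal, and let $K=M_\infty[*]$ be formed from
$\Ff_{<\eta}$.
\begin{enumerate}
\item\label{l:pos} If $\cof^W(\eta)>\om$ for some ${<\eta}$-ground $W$, then
$\Mm_\eta=K$.
\item\label{l:neg} Otherwise $K\subsetneq\Mm_\eta$, and:
\begin{enumerate}
\item $\Mm_\eta\models\ZF+\DC+\neg\AC_{\om_1}$.
\item $V_\eta^{\Mm_\eta}=V_\eta^K$.
\item Every measurable cardinal of $K$ has cofinality $\om$ in $\Mm_\eta$,
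and every other regular cardinal of $K$ is regular in $\Mm_\eta$. Hence $K$
and $\Mm_\eta$ have the same cardinals.
\item Every set of ordinals in $\Mm_\eta$ belongs to $K[t]$ for some
$t\in\Mm_\eta\cap{}^\om\OR$.
\end{enumerate}
\end{enumerate}
\end{tm}

\begin{tm}\label{tm:regular}
Let $\delta>\om$ be regular.
\begin{enumerate}
\item\label{r:amen} There is an iterate $P\sub L[x]$ with $\delta^P=\delta$
if and only if $\delta$ is not weakly compact.
\item\label{r:mantle} $\Ff_{\leq\delta}$ is directed, and the model
$M_\infty[*]$ formed from it equals both $\Mint$ and $\Mext$.
\item\label{r:height} $\delta_\infty=\delta^+$ if $\delta$ is weakly compact,
and $\delta_\infty=\delta^{++}$ otherwise.
\end{enumerate}
\end{tm}

These theorems do not determine $\Mm_{\delta^+}$ for regular $\delta$. We
comment on that remaining case in \S\ref{sec:open}.

Let us indicate what is taken from earlier work. The general theory of
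$M_\infty[*]$ is Woodin's, and its representation as a ground goes back to
Sargsyan and Schindler \cite{SS}. We quote both from \cite{LM}. We also quote
from there the computation of the $\delta$-cc mantle on the assumption that
$\delta$ is the Woodin cardinal of an iterate. Such iterates are built in
\cite{LM} for $\delta$ up to the least Mahlo, by steering the measurables of
a genericity iteration, and are shown not to exist for weakly compact
$\delta$. We close the gap by steering into a non-reflecting stationary set.
The equation $\delta_\infty=\delta^{++}$ was obtained under determinacy by
Steel (see \cite[\S4]{LM}); our argument is different.

The proof of Theorem \ref{tm:limit}(\ref{l:pos}) follows \cite{LM} in showing
that the iteration maps eventually fix each set in the mantle. In Theorem
\ref{tm:limit}(\ref{l:neg}), the failure of Choice is modelled on Dehornoy's
study of intersections of iterated ultrapowers \cite{Dehornoy}. Classes of
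sequences modulo eventual agreement also serve this purpose in \cite{Lietz}.

\section{Background: Iterates of $M_1$ in $L[x]$}\label{sec:background}

From now on $M_1^\#$ is fully iterable, and $M_1|\delta^{M_1}$ is a countable
element of $L[x]$. Unless we say otherwise, grounds and cardinals are those of
$L[x]$, and $\lambda^+$ is the least $L[x]$-cardinal above $\lambda$.

This setting is enough for Theorem \ref{tm:coarse}. If $\Delta$ is Woodin and
there is a measurable above $\Delta$, then $V_\Delta$ models $\ZFC+{}$``$M_1^\#$
exists and is fully iterable'', and $L_\Delta[x]\prec L[x]$.

We write $P\itto Q$ if $Q$ is a non-dropping iterate of $P$, and $i_{PQ}$ for
the iteration map. By full normalization \cite{fullnorm}, $Q$ is then a normal
iterate of $P$, the maps $i_{PQ}$ commute, and the direct limit of a directed
set of iterates is an iterate. A normal tree $\Tt$ of limit length is
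\emph{maximal} if $\delta(\Tt)$ is Woodin in $L[M(\Tt)]$, and \emph{short}
otherwise. The correct branch through a short tree is determined by its
Q-structure, and belongs to every inner model containing the tree. The correct
branch through a maximal tree leads to $L[M(\Tt)]$.

For an iterate $P$, let $\Ee^P$ be the set of extenders $E$ on the
$P$-sequence such that $\nu_E$ is a cardinal of $P$. These extenders are
total, and they witness that $\delta^P$ is Woodin. Let $\BB^P$ be the extender
algebra with $\delta^P$ generators formed from $\Ee^P$. So an extender
$E\in\Ee^P$ with critical point $\kappa$ induces the axioms
\[ \bigvee\big(i_E(\vec\varphi)\rest\nu_E\big)\ \longrightarrow\
\bigvee\vec\varphi, \]
where $\vec\varphi\in P$ is a $\kappa$-sequence of infinitary formulas from
$P|\kappa$ and $i_E(\vec\varphi)\rest\nu_E\sub P|\nu_E$. In $P$, the algebra
has size $\delta^P$ and the $\delta^P$-cc. Every subset of $\delta^P$ which
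satisfies the axioms is $\BB^P$-generic over $P$, and \emph{generic over $P$}
will have this meaning. If $P\sub L[x]$ and $x$ is generic over $P$, then
$P[x]=L[x]$.

Let $\mu^P$ be the least measurable of $P$. Let $C$ be the club class of
critical points of the linear iteration of $M_1$ by the measure on $\mu^{M_1}$
and its images. For each uncountable cardinal $\eta$, the set $C\cap\eta$ has
ordertype $\eta$. The only total extender of $P$ with critical point
${\leq\mu^P}$ is the normal measure on $\mu^P$. So a normal tree from $P$ to
an iterate begins with a linear iteration of this measure, and then continues
above the index of its image. In particular, each iterate $P$ agrees with a
linear iterate of $M_1$ through the index of the measure on $\mu^P$. This
gives:

\begin{fact}\label{f:C}
For each iterate $P$, we have $\mu^P\in C$, the class $C\setminus\mu^P$ is
definable over $P$, and the members of $C\cap\mu^P$ are inaccessible in $P$.
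If $P\itto Q$, then $V^P_{\mu^P}=V^Q_{\mu^P}$.
\end{fact}

Let $\Ii$ be the class of Silver indiscernibles for $L[x]$, and let
$\kappa_0^x=\min\Ii$. For finite nonempty $s\sub\Ii$ put
$s^-=s\setminus\{\max s\}$. For an iterate $P$ with $\delta^P<\kappa_0^x$, put
\[ \gamma^P_s=\sup\big(\delta^P\cap\Hull^{P|\max s}(s^-)\big),\qquad
H^P_s=\Hull^{P|\max s}(\gamma^P_s\cup s^-). \]
The hulls are not collapsed, and $H^P_s\cap\delta^P=\gamma^P_s$.

\begin{fact}[{Woodin; see \cite[\S2]{LM}}]\label{f:hulls}
Let $P\itto Q$ be members of $\Ff_{<\kappa_0^x}$, with $x$ generic over $P$.
Then $i_{PQ}$ fixes $\Ii$ pointwise, and $P=\bigcup_sH^P_s$. The map
$i_{PQ}\rest H^P_s$ is definable from $P|\delta^P$, $Q|\delta^Q$ and $s$,
uniformly in all inner models containing these parameters.
\end{fact}

The next observation is from \cite[\S4]{LM}.

\begin{lem}\label{l:uniform}
For each set of ordinals $X\in L[x]$ there is $s$ such that $X\in H^P_s$
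whenever $P\in\Ff_{<\kappa_0^x}$, $x$ is generic over $P$, and $X\in P$.
\end{lem}
\begin{proof}
Write $X=\tau^{L_{\max u}[x]}(x,u^-)$ for a term $\tau$ and a finite
$u\sub\Ii$. Obtain $s$ by adding a larger indiscernible to $u$. In $P$,
consider the sets of ordinals $Y$ such that some condition in $\BB^P$ forces
$\check Y=\tau^{L_{\max u}[\dot x]}(\dot x,u^-)$. The family of these $Y$
belongs to $H^P_s$ and has size ${<\delta^P}$, so it is contained in $H^P_s$.
And $X$ is a member of it.
\end{proof}

Let $\Ff$ be a directed set of iterates, with direct limit maps
$i_{P\infty}:P\to M_\infty$. Call $P\in\Ff$ \emph{$\alpha$-stable} if
$i_{PQ}(\alpha)=\alpha$ whenever $P\itto Q\in\Ff$. Since direct limits are
wellfounded, for each ordinal $\alpha$, all sufficiently large $P\in\Ff$ are
$\alpha$-stable. For such $P$ put $\alpha^*=i_{P\infty}(\alpha)$. The map $*$
is strictly increasing, and $M_\infty[*]=L[\mathbb E^{M_\infty},*]$.

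Following \cite[\S7]{LM}, call an uncountable regular cardinal
\emph{Woodin-amenable} if it is $\delta^P$ for some iterate $P\sub L[x]$.

\begin{fact}[{\cite[\S\S2,4]{LM}}]\label{f:K}
Let $\om<\kappa<\kappa_0^x$. Suppose that either $\kappa$ is a limit cardinal
(of any cofinality) and $\Ff=\Ff_{<\kappa}$, or $\kappa$ is Woodin-amenable
and $\Ff=\Ff_{\leq\kappa}$. Then $\Ff$ is directed, and $K=M_\infty[*]$
satisfies:
\begin{enumerate}[label=--]
\item $K\sub P$ for all sufficiently large $P\in\Ff$ over which $x$ is
generic;
\item $V_{\delta_\infty}^K=V_{\delta_\infty}^{M_\infty}$, $\kappa$ is the
least measurable of $K$, and $\delta_\infty$ is Woodin in $K$;
\item $K$ is an internally $\delta_\infty$-cc ground, by a forcing
$\sub\delta_\infty$.
\end{enumerate}
If $\Ff=\Ff_{<\kappa}$, then $\delta_\infty=\kappa^+$.
\end{fact}

In the limit case, \cite[\S2]{LM} uses the iterates which are countable in a
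symmetric collapse of $L[x]$. Our family is cofinal in that one by Lemma
\ref{l:N} below, so the limits agree. It follows from Fact \ref{f:K} that
$K\models\GCH$, that $\delta_\infty$ is its only Woodin cardinal, and that its
measurables are all below $\delta_\infty$. For this, compare $K$ with
$M_\infty$ below $\delta_\infty$, and with $L[x]$ above.

\begin{fact}[{Schlutzenberg \cite[Theorem 1.5]{LM}}]\label{f:cc}
Let $\delta<\kappa_0^x$ be Woodin-amenable, and form $M_\infty[*]$ from
$\Ff_{\leq\delta}$. Then $\Mint=\Mext=M_\infty[*]$, and
$\delta_\infty\in\{\delta^+,\delta^{++}\}$.
\end{fact}

The cited theorem is stated for $\delta$ at most the least Mahlo cardinal.
But, as recorded there after Claim 1 of its proof, that bound is used only to
show that $\delta$ is Woodin-amenable, and the rest needs just the hypotheses
above.

Finally, the covering system of \cite[\S2]{LM} gives a definition of
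$M_\infty[*]$ over $L[x]$ from $\kappa$ and $M_1|\delta^{M_1}$. For
$\kappa\geq\kappa_0^x$, we take $M_\infty[*]$ to be the class given by the
same definition. All our theorems are then first order assertions about
$L[x]$ in the parameter $M_1|\delta^{M_1}$. As
$L_{\kappa_0^x}[x]\prec L[x]$, \emph{it suffices to prove them for cardinals
below $\kappa_0^x$}, and we do so without further mention.

\section{Reducing the size of a forcing}\label{sec:size}

No mice are needed in this section. The first lemma is a variant of a result
on forcings of regular size which we recall as being due to Sakai
(cf.~\cite{Eskew}). We use the disjoint refinement theorem of Balcar and
Vojt\'a\v s \cite{BV}: if $\rho$ is an infinite cardinal and each nonzero
element of a Boolean algebra has an antichain of size $\rho^+$ below it, then
any family of at most $\rho$ nonzero elements can be shrunk to a family of
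pairwise disjoint nonzero elements.

\begin{lem}\label{l:collapse}
Let $W\models\ZFC$. Suppose that in $W$, the forcing $\PP$ has uncountable
size $\lambda$, and there is an antichain of size $\lambda$ below each
condition. Then $|\lambda|=\cof(\lambda)$ in every $\PP$-generic extension
$W[G]$.
\end{lem}
\begin{proof}
Let $\rho=\cof^{W[G]}(\lambda)$. Passing below a condition in $G$, we may
suppose that $\dot g$ is forced to be a cofinal map $\rho\to\lambda$. Work in
$W$, in the completion of $\PP=\{p_\alpha\mid\alpha<\lambda\}$, and put
$b_{i\xi}=\|\dot g(i)=\xi\|$.

Fix $i<\rho$ and $\xi<\lambda$. Apply disjoint refinement to the nonzero
elements among the $p_\alpha\wedge b_{i\xi}$ with $\alpha<\xi$, and split each
of the resulting elements into $\lambda$ pieces. We get pairwise disjoint
nonzero elements
\[ a(i,\xi,\alpha,\zeta)\leq p_\alpha\wedge b_{i\xi}
\qquad(\alpha<\xi,\ \ p_\alpha\wedge b_{i\xi}\neq0,\ \ \zeta<\lambda). \]
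For fixed $i$, these remain pairwise disjoint as $\xi$ varies. So in $W[G]$ we
can define a partial map $h:\rho\to\lambda$ by letting $h(i)=\zeta$ if the
generic contains some $a(i,\xi,\alpha,\zeta)$.

Let $\alpha,\zeta<\lambda$. Since $\dot g$ is forced to be cofinal, there are
$i$ and $\xi>\alpha$ with $p_\alpha\wedge b_{i\xi}\neq0$. Then
$a(i,\xi,\alpha,\zeta)$ extends $p_\alpha$ and forces $h(i)=\zeta$. By
density, $h$ is onto.
\end{proof}

Suppose $W$ is a ground of $L[x]$ by a complete Boolean algebra, and $\dot x$
is a name for $x$. Then $W$ is also a ground by the complete subalgebra
generated by the values $\|n\in\dot x\|$. If the algebra is $\mu$-cc in $W$,
where $\mu>\om$ is regular in $W$, then this subalgebra has size at most
$\mu^{<\mu}$ there. So in that situation
\begin{equation}\label{e:size}
\size(W)\leq(\mu^{<\mu})^W.
\end{equation}

\begin{tm}\label{tm:size}
The following hold in $L[x]$.
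\begin{enumerate}
\item\label{s:sing} If $\eta$ is singular, then every ${<\eta^+}$-ground is a
${<\eta}$-ground.
\item\label{s:wc} If $\delta$ is weakly compact, then every internally
$\delta$-cc ground is a ${<\delta}$-ground.
\end{enumerate}
\end{tm}
\begin{proof}
Part \ref{s:sing}: Suppose $\eta\leq\lambda=\size(W)<\eta^+$. Let
$L[x]=W[G]$, where $G\sub\PP$ and $|\PP|^W=\lambda$. Suppose first that for
some $q\in G$, the forcing $\PP\rest q$ is $\lambda$-cc in $W$. Let
$\mu\leq\lambda$ be least such that it is $\mu$-cc. By the Erd\H os--Tarski
theorem, $\mu$ is uncountable and regular in $W$, and so it is regular in
$L[x]$. As $\mu<\eta^+$ and $\eta$ is singular, $\mu<\eta$. Since $\eta$ is a
strong limit, (\ref{e:size}) gives $\size(W)<\eta$, a contradiction.

So by genericity, there is $p\in G$ such that $\PP\rest p$ satisfies the
hypothesis of Lemma \ref{l:collapse}. Then $\eta=|\lambda|=\cof(\lambda)$ is
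regular, again a contradiction.

Part \ref{s:wc}: Let $W$ be internally $\delta$-cc. By (\ref{e:size}),
$L[x]=W[G]$ for some $G\sub\PP$, where the underlying set of $\PP$ is
contained in $\delta$. Let $B\in W$ be a subset of $\delta$ coding $\PP$ and a
nice name $\dot x$ for $x$. Consider the statement
\begin{quote}
$G$ is a filter on $\PP$ which meets all dense sets in $L[B]$, and
$\dot x_G=x$.
\end{quote}
Every subset of $\delta$ in $L[B]$ appears in a level of size $\delta$, so
this statement is $\Pi^1_1$ over $(V_\delta,\in,B,G,x)$. Reflect it to an
inaccessible $\alpha<\delta$. Then $G\cap\alpha$ is generic over
$W_0=L[B\cap\alpha]$ for $\PP\cap\alpha$, and $x\in W_0[G\cap\alpha]$. So $W_0$
is a ground with $\size(W_0)\leq\alpha$. As $W_0\sub W$, the intermediate
model theorem gives $\size(W)\leq\alpha$.
\end{proof}

Part \ref{s:sing} proves Theorem \ref{tm:coarse}(\ref{c:succ}).

\section{The $\eta$-mantle for limit $\eta$}\label{sec:limit}

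We begin with a cofinal family of iterates, of which every ground can define a
tail.

\begin{lem}\label{l:N}
There are iterates $N_\lambda\sub L[x]$, for $\om\leq\lambda<\kappa_0^x$, and a
formula $\psi$, such that:
\begin{enumerate}
\item\label{n:1} $\lambda<\mu^{N_\lambda}<\delta^{N_\lambda}\leq\lambda^{+++}$
and $x$ is generic over $N_\lambda$; so
$\size(N_\lambda)\leq\delta^{N_\lambda}$.
\item\label{n:2} $P\itto N_\lambda$ for every iterate $P$ such that
$P|\delta^P$ is a countable element of a $\Col(\om,\lambda)$-extension of
$L[x]$.
\item\label{n:3} If $W$ is a ground and $\size(W)\leq\lambda$, then
$N_\lambda\sub W$, and $N_\lambda|\delta^{N_\lambda}$ is the unique $y$ such
that $W\models\psi(\lambda,y)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $G$ be $\Col(\om,\lambda)$-generic over $L[x]$; such $G$ exist in $V$.
Work in $L[x,G]$, where $\om_1=\lambda^+$ and CH holds. Consider all countable
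premice $R$ such that $L[R]$ is a $1$-small premouse in which $\OR^R$ is
Woodin, and $L[R]$ is iterable for short normal trees. These include
$P|\delta^P$ for every iterate $P$ for which this is a countable element of
$L[x,G]$.

Form the simultaneous pseudo-comparison of the models $L[R]$. That is, iterate
away least disagreements, follow Q-structures at limit stages, and stop with
$L[M]$ if the height of the common part $M$ is Woodin in $L[M]$. By the usual
comparison argument (as in \cite{SW} and \cite[\S2]{LM}), this ends by stage
$\om_2$ with a common non-dropping pseudo-iterate $Q$. Since $M_1$ takes part,
$Q$ is an iterate.

Next iterate $Q$, always using the least extender which induces an axiom false
of some real of $L[x,G]$, and stopping at a maximal tree if one is reached.
This genericity iteration ends by stage $\om_3$. Let $N_\lambda$ be the
resulting iterate.

The construction defines $N_\lambda|\delta^{N_\lambda}$ over $L[x,G]$ without
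parameters. If $\size(W)\leq\lambda$, then $L[x,G]$ is a
$\Col(\om,\lambda)$-generic extension of $W$. So homogeneity gives
(\ref{n:3}). Taking $W=L[x]$, we see that $N_\lambda\sub L[x]$ and that
$N_\lambda$ is independent of $G$. Parts (\ref{n:1}) and (\ref{n:2}) hold by
construction. For $\lambda<\mu^{N_\lambda}$, apply (\ref{n:2}) to the
$(\lambda+1)$st linear iterate of $M_1$ by its least measure.
\end{proof}

Fix a limit cardinal $\eta\in(\om,\kappa_0^x)$. Write $\Ff=\Ff_{<\eta}$,
$\Mm=\Mm_\eta$ and $K=M_\infty[*]$. By Lemma \ref{l:N}, the $N_\lambda$ with
$\lambda<\eta$ are ${<\eta}$-grounds, and are cofinal in $\Ff$. If
$\delta^{N_\lambda}\leq\lambda'<\eta$, then $N_\lambda\itto N_{\lambda'}$ and
$N_{\lambda'}\sub N_\lambda$. Each ${<\eta}$-ground contains $N_\lambda$ for
all large enough $\lambda<\eta$. Therefore, using Fact \ref{f:K},
\[ K\sub\Mm=\bigcap_{\om\leq\lambda<\eta}N_\lambda. \]
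Also $\Mm\models\ZF$ by \cite{Usuba}, since $\eta$ is a strong limit in $L[x]$.

\begin{proof}[Proof of Theorem \ref{tm:limit}(\ref{l:pos})]
Let $W$ be a ${<\eta}$-ground with $\cof^W(\eta)>\om$. Two inner models of
$\ZF$ with the same sets of ordinals are equal if one of them models $\AC$
\cite[Theorem 13.28]{Jech}. So let $X\in\Mm$ be a set of ordinals; we must
show that $X\in K$.

Let $\Gamma$ be the set of infinite $\lambda\in[\size(W),\eta)$. For
$\lambda,\lambda'\in\Gamma$, put
\[ \lambda\mathrel{R}\lambda'\iff\delta^{N_\lambda}\leq\lambda'\text{ and }
i_{N_\lambda N_{\lambda'}}(X)\neq X. \]
By Lemma \ref{l:uniform}, there is a single $s$ such that
$X\in H^{N_\lambda}_s$ for all $\lambda\in\Gamma$. So $R\in W$, by Lemma
\ref{l:N}(\ref{n:3}) and Fact \ref{f:hulls}.

\begin{clm}
Some $\lambda\in\Gamma$ has no $R$-successor.
\end{clm}
\begin{proof}
Otherwise there is a sequence
$\lambda_0\mathrel{R}\lambda_1\mathrel{R}\cdots$ in $W$. Its supremum
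$\lambda_\om$ is less than $\eta$, as $\cof^W(\eta)>\om$. So
$X\in N_{\lambda_\om}$; say that $X$ is the $\xi$th set in its order of
constructibility.

For each $n$ we have $\size(N_{\lambda_n})\leq\lambda_\om$. By Lemma
\ref{l:N}(\ref{n:3}), one and the same formula therefore defines $X$ from
$(\lambda_\om,\xi)$ in all of the models $N_{\lambda_n}$. The direct limit of
these models is wellfounded, so for large $n$, the map
$i_{N_{\lambda_n}N_{\lambda_{n+1}}}$ fixes $\lambda_\om$ and $\xi$. Then it
fixes $X$, contradicting $\lambda_n\mathrel{R}\lambda_{n+1}$.
\end{proof}

Fix such a $\lambda$, and let $X^*=i_{N_\lambda\infty}(X)\in M_\infty$. Given
an ordinal $\alpha$, choose $\lambda'\in[\delta^{N_\lambda},\eta)$ such that
$N_{\lambda'}$ is $\alpha$-stable. Then $i_{N_{\lambda'}\infty}$ sends
$(\alpha,X)$ to $(\alpha^*,X^*)$. Hence $X=\{\alpha\mid\alpha^*\in X^*\}\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:limit}(\ref{l:neg})]
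\setcounter{clm}{0}
Now $\eta$ has cofinality $\om$ in every ${<\eta}$-ground. The first task is
to find one cofinal sequence which works for all of them.

\begin{clm}\label{cl:chain}
There is an increasing sequence $\langle\lambda_n\rangle_{n<\om}$, cofinal in
$\eta$, such that the models $P_n=N_{\lambda_n}$ satisfy $P_n\itto P_{n+1}$,
and for each $m$,
\[ \langle(\lambda_n,P_n|\delta^{P_n})\rangle_{n\geq m}\in P_m. \]
\end{clm}
\begin{proof}
Choose $\lambda_0$ such that $P_0=N_{\lambda_0}$ is $\eta$-stable. Given
$\lambda_n$, let $f_n$ be the least increasing cofinal map $\om\to\eta$ in the
order of constructibility of $P_n$, and put
\[ \lambda_{n+1}=\max\{\delta^{P_n},f_n(n)\}. \]
Then $P_n\itto P_{n+1}$. Since $i_{P_0P_n}(\eta)=\eta$, we have
$f_n=i_{P_0P_n}(f_0)$. So
\[ \lambda_{n+1}\geq f_n(n)=i_{P_0P_n}(f_0(n))\geq f_0(n), \]
and the sequence is cofinal in $\eta$. Because $\size(P_m)\leq\lambda_{m+1}$,
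Lemma \ref{l:N}(\ref{n:3}) allows $P_m$ to carry out the recursion from stage
$m$ onward.
\end{proof}

The $P_n$ are cofinal in $\Ff$, they decrease under inclusion, and
$\Mm=\bigcap_nP_n$. This yields a principle which we use several times:
\begin{itemize}
\item[($\dagger$)] An $\om$-sequence of elements of $\Mm$ belongs to $\Mm$,
provided that each $P_m$ contains a tail of it.
\end{itemize}
In particular $\langle\lambda_n\rangle_{n<\om}\in\Mm$. So $\cof^\Mm(\eta)=\om$
and $\Mm\neq K$. We have $M_\infty\sub\Mm\sub P_n$ and $\sup_n\mu^{P_n}=\eta$,
so Fact \ref{f:C} gives $V_\eta^\Mm=V_\eta^{M_\infty}=V_\eta^K$. This is (b).
It also shows that $\theta=\om_1^{M_1}$ is the $\om_1$ of $\Mm$ and of each
$P_n$.

\begin{clm}
$\Mm\models\DC$.
\end{clm}
\begin{proof}
Let $R\in\Mm$ be a relation on a nonempty set $Y\in\Mm$, such that every point
has an $R$-successor. Choose $a_0\in Y$. Let $a_{n+1}$ be the least
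$R$-successor of $a_n$ in the order of constructibility of $P_n$. By Claim
\ref{cl:chain}, $P_m$ defines $\langle a_n\rangle_{n\geq m}$ from $a_m$. Now
apply ($\dagger$).
\end{proof}

\begin{clm}
$\Mm\models\neg\AC_{\om_1}$.
\end{clm}
\begin{proof}
For $\xi\leq\theta$ and $n<\om$, let $t_\xi(n)$ be the $\xi$th element of
$C\setminus\mu^{P_n}$. Then $t_\xi(n)<\eta$. By Claim \ref{cl:chain} and Fact
\ref{f:C}, for each $m$,
\begin{equation}\label{e:matrix}
\langle t_\xi(n)\mid\xi\leq\theta,\ m\leq n<\om\rangle\in P_m.
\end{equation}
Let $A_\xi$ be the set of all $t:\om\to\eta$ which agree with $t_\xi$ at all
but finitely many $n$. The sequence $\langle A_\xi\rangle_{\xi<\theta}$ can be
computed from the matrix in (\ref{e:matrix}), for any $m$. So it belongs to
$\Mm$.

Suppose $\langle u_\xi\rangle_{\xi<\theta}\in\Mm$, with $u_\xi\in A_\xi$ for
each $\xi$. Both this sequence and $\langle t_\xi\rangle_{\xi<\theta}$ lie in
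$P_0$, where $\theta$ is regular and uncountable. So there is $n$ such that
$u_\xi(n)=t_\xi(n)$ for unboundedly many $\xi<\theta$. Put $\rho=t_\theta(n)$.
Since $C$ is closed, $\rho=\sup_{\xi<\theta}t_\xi(n)$. Hence the set
\[ \rho\cap\{u_\xi(n)\mid\xi<\theta\} \]
is cofinal in $\rho$. In every $P_m$, this set is present and has size at most
$\theta<\rho$. But $\rho\in C$, so $\rho$ is inaccessible in $P_m$ as soon as
$\mu^{P_m}>\rho$. This is a contradiction.
\end{proof}

That completes (a). For the remaining parts, note that $M_\infty\sub P_m$ and
$\delta_\infty=\eta^+<\kappa_0^x$. So by Claim \ref{cl:chain} and Fact
\ref{f:hulls}, for all $s$ and $m$,
\begin{equation}\label{e:maps}
\langle i_{P_n\infty}\rest H_s^{P_n}\rangle_{n\geq m}\in P_m.
\end{equation}

\begin{clm}
Let $\nu$ be regular in $K$. If $\nu$ is measurable in $K$, then
$\cof^\Mm(\nu)=\om$. Otherwise $\nu$ is regular in $\Mm$.
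\end{clm}
\begin{proof}
If $\nu<\eta$, then $\nu$ is not measurable in $K$, and is regular in $\Mm$ by
(b). If $\nu\geq\delta_\infty$, then $\nu$ is not measurable in $K$, and is
regular in $L[x]$. So let $\eta\leq\nu<\delta_\infty$.

For all large $n$ we can write $\nu=i_{P_n\infty}(\nu_n)$, where $\nu_n$ is
regular in $P_n$ and $\mu^{P_n}\leq\nu_n<\delta^{P_n}$. By Fact
\ref{f:hulls}, there is a single $s$ such that $\nu_n<\gamma_s^{P_n}$ for all
large $n$. Put $\sigma_n=\sup i_{P_n\infty}``\nu_n$. Then
$\sup_n\sigma_n=\nu$. By (\ref{e:maps}) and ($\dagger$), a tail of
$\langle\sigma_n\rangle$ belongs to $\Mm$.

Suppose $\nu$ is measurable in $K$, or equivalently in $M_\infty$. Then
$\nu_n$ is measurable in $P_n$, so by \cite{thesis} it is the critical point
of a total extender $E$ on the $P_n$-sequence. The ultrapower $Q$ of $P_n$ by
$E$ belongs to $\Ff$, and
\[ \sigma_n\leq i_{Q\infty}(\nu_n)<i_{Q\infty}(i_E(\nu_n))=\nu. \]
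So $\cof^\Mm(\nu)=\om$.

Suppose $\nu$ is not measurable in $K$. Iteration maps are continuous at
regular non-measurable cardinals, so $\sigma_n=\nu$. By (\ref{e:maps}),
$\cof^{P_n}(\nu)=\nu_n$ for all large $n$. Let $\nu'=\cof^\Mm(\nu)$. Then
$\cof^{P_n}(\nu')=\nu_n\geq\mu^{P_n}$ for all large $n$, and so
$\nu'\geq\eta$. As $\nu'$ is regular in $\Mm$, it is regular in $K$, and by
the preceding paragraph it is not measurable there. Applying to $\nu'$ what we
just showed for $\nu$, we get $i_{P_n\infty}(\cof^{P_n}(\nu'))=\nu'$ for large
$n$. That is, $\nu'=\nu$.
\end{proof}

In particular, the successor cardinals of $K$ are regular in $\Mm$. This gives
(c).

For (d), let $X\in\Mm$ be a set of ordinals. Put $X_n=i_{P_n\infty}(X)$, and
let $t(n)$ be the position of $X_n$ in the order of constructibility of
$M_\infty$. Then $t\in\Mm$, by Lemma \ref{l:uniform}, (\ref{e:maps}) and
($\dagger$). For each ordinal $\alpha$, almost all $P_n$ are $\alpha$-stable.
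So $\alpha\in X$ iff $\alpha^*\in X_n$ for all but finitely many $n$, and
therefore $X\in K[t]$.
\end{proof}

Theorem \ref{tm:coarse}(\ref{c:limit}) follows from Theorem \ref{tm:limit} and
Fact \ref{f:K}.

\begin{proof}[Proof of Corollary \ref{cor:least}]
Let $\alpha\leq\theta$ be a limit ordinal and $\eta=\aleph_\alpha^{L[x]}$. For
$\om\leq\lambda<\eta$, the model $N_\lambda$ has the same cardinals as $L[x]$
above $\delta^{N_\lambda}$. So
\[ \cof^{N_\lambda}(\eta)=\cof^{N_\lambda}(\alpha)=\cof^{M_1}(\alpha). \]
Every ${<\eta}$-ground contains some $N_\lambda$. Hence case (\ref{l:pos}) of
Theorem \ref{tm:limit} applies iff $\cof^{M_1}(\alpha)>\om$, that is, iff
$\alpha=\theta$. The last sentence of the corollary now follows from Theorem
\ref{tm:size}(\ref{s:sing}).
\end{proof}

\section{The $\delta$-cc mantle for regular $\delta$}\label{sec:regular}

The following genericity iteration will be used twice, once for each of its
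two conclusions.

\begin{lem}\label{l:gen}
Let $\delta>\om$ be regular and $P\in\Ff_{\leq\delta}$. Let $A,S\in L[x]$ be
subsets of $\delta$, with $S$ stationary in $L[x]$. Then there is
$Q\in\Ff_{\leq\delta}$ with $P\itto Q$, such that $A\cap\delta^Q$ is generic
over $Q$, and $\crit(E)\in S$ for every $E\in\Ee^Q$.
\end{lem}
\begin{proof}
For an iterate $M$, call $E\in\Ee^M$ \emph{bad} if either $\crit(E)\notin S$,
or $E$ induces an axiom which is false of $A$. Work in $L[x]$. Build a tree
$\Tt$ on $P$, with models $M_\alpha$ and maps $i_{\alpha\beta}$, by using at
each step the bad extender of least index. Follow Q-structures at short limit
stages.

Whether $E\in\Ee^M$ is bad depends only on $M|\lh(E)$. Since each extender
used has $\nu_E$ a cardinal of its model, it follows as usual that the lengths
increase and that there are no drops. As $\delta$ is regular,
$\delta^{M_\alpha}\leq\delta$ for all $\alpha<\delta$. If we reach a model
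with no bad extender at a stage ${<\delta}$, let $Q$ be that model. If we
reach a maximal tree of length ${\leq\delta}$, let $Q=L[M(\Tt)]$. In either
case $Q$ has no bad extender, and we are done.

So suppose instead that $\Tt$ reaches length $\delta$ and is short. Then its
branch $b$ is in $L[x]$, and $\delta=\delta(\Tt)<\delta^{M_b}$. Thus for some
$\alpha\in b$, the ordinal $\delta$ has an $i_{\alpha b}$-preimage below
$\delta^{M_\alpha}\leq\delta$. As in the proof that comparisons terminate,
there is a club $D\sub b$ such that for $\kappa<\kappa'$ in $D$,
\[ \crit(i_{\kappa\kappa'})=\kappa\quad\text{and}\quad
i_{\kappa\kappa'}(\kappa)=\kappa'. \]

For $\kappa\in D\cap S$, let $F_\kappa$ be the extender applied to $M_\kappa$
along $b$. Its critical point is $\kappa\in S$, so it was bad on account of an
axiom. Hence there is a $\kappa$-sequence $\vec\varphi^{\,\kappa}\in M_\kappa$
of formulas from $M_\kappa|\kappa$ such that
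\[ A\models\bigvee\big(i_{F_\kappa}(\vec\varphi^{\,\kappa})\rest
\nu_{F_\kappa}\big)\quad\text{and}\quad
A\not\models\bigvee\vec\varphi^{\,\kappa}. \]
For each $\beta\in D$, the set $\mathcal P(\beta)\cap M_\beta$ has size
${<\delta}$. So Fodor's lemma yields $\kappa<\kappa'$ in $D\cap S$ with
$i_{\kappa\kappa'}(\vec\varphi^{\,\kappa})=\vec\varphi^{\,\kappa'}$. The
extenders used along $b$ after $F_\kappa$ have critical points
${\geq\nu_{F_\kappa}}$. Therefore $\vec\varphi^{\,\kappa'}$ extends
$i_{F_\kappa}(\vec\varphi^{\,\kappa})\rest\nu_{F_\kappa}$. So
$A\models\bigvee\vec\varphi^{\,\kappa'}$, contrary to the choice of
$\vec\varphi^{\,\kappa'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:regular}]
\setcounter{clm}{0}
Suppose first that $\delta$ is weakly compact. Then it is not Woodin-amenable,
as noted in \cite[\S7]{LM}. Indeed, if $\delta^P=\delta$, then the $\Pi^1_1$
statement ``$\delta$ is Woodin in $L[P|\delta]$'' reflects to some
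$\alpha<\delta$, which contradicts the $1$-smallness of $P$. So
$\Ff_{\leq\delta}=\Ff_{<\delta}$.

Every ${<\delta}$-ground is externally $\delta$-cc, and every externally
$\delta$-cc ground is internally $\delta$-cc. By Theorem
\ref{tm:size}(\ref{s:wc}), the three families coincide. Thus
\[ \Mint=\Mext=\Mm_\delta=M_\infty[*], \]
by Theorem \ref{tm:limit}(\ref{l:pos}) with $W=L[x]$. And
$\delta_\infty=\delta^+$ by Fact \ref{f:K}.

Now suppose that $\delta$ is not weakly compact.

\begin{clm}\label{cl:amen}
$\delta$ is Woodin-amenable.
\end{clm}
\begin{proof}
We use Jensen's theorem \cite[\S6]{Jensen}, which relativizes to $L[x]$. It
provides a stationary $S\sub\delta$ such that $S\cap\gamma$ is non-stationary
in $\gamma$ for every uncountable regular $\gamma<\delta$. Apply Lemma
\ref{l:gen} to $P=M_1$, $A=x$ and this $S$, obtaining $Q$.

The extenders in $\Ee^Q$ witness that $\delta^Q$ is Woodin, so their critical
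points form a stationary subset of $\delta^Q$ in $Q$. Since $L[x]=Q[x]$ is a
$\delta^Q$-cc extension, $\delta^Q$ is regular and uncountable in $L[x]$, and
this set is still stationary there. It is contained in $S$. As
$\delta^Q\leq\delta$, the choice of $S$ gives $\delta^Q=\delta$.
\end{proof}

This finishes part \ref{r:amen}. Facts \ref{f:K} and \ref{f:cc} now give part
\ref{r:mantle}, and show that $\delta_\infty\in\{\delta^+,\delta^{++}\}$. So
the next claim completes the proof.

\begin{clm}
$\delta^+<\delta_\infty$.
\end{clm}
\begin{proof}
For an iterate $Q$, let $Z^Q$ be the set of ordinals $\alpha$ such that some
condition in $\BB^Q$ forces the generic subset of $\delta^Q$ to code a
wellorder of type $\alpha$. The definition is uniform in $Q$. By the chain
condition, $Z^Q$ has ordertype ${<\delta^Q}$.

Let $\delta\leq\alpha<\delta^+$. Fix $A\in L[x]$, a subset of $\delta$ coding
a wellorder of type $\alpha$. By Claim \ref{cl:amen} and directedness, there
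is an $\alpha$-stable $P\in\Ff_{\leq\delta}$ with $\delta^P=\delta$. Apply
Lemma \ref{l:gen} to $P$, $A$ and $S=\delta$. The resulting $Q$ is
$\alpha$-stable, $\delta^Q=\delta$, and $A$ is generic over $Q$. So
$\alpha\in Z^Q$, and hence
\[ \alpha^*=i_{Q\infty}(\alpha)\in Z^{M_\infty}. \]
Thus $*$ is an order preserving map of $[\delta,\delta^+)$ into
$Z^{M_\infty}$, a set whose ordertype is less than $\delta_\infty$.
\end{proof}

This proves Theorem \ref{tm:regular}.
\end{proof}

Together with Fact \ref{f:K}, we obtain Theorem \ref{tm:coarse}(\ref{c:reg}),
and so all of Theorem \ref{tm:coarse}.

\begin{rem}
In \cite[\S4]{LM} it is asked where $\om_2^{L[x]}$ lies in the direct limit
of $\Ff_{\leq\om_1}$. Whenever $\delta$ is Woodin-amenable, the last proof
bounds $\delta^+$ by the ordertype of $Z^{M_\infty}$. Moreover, $\delta^+$ is
measurable in $M_\infty$. For write $\delta^+=i_{P\infty}(\nu)$, where $x$ is
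generic over $P$ and $\nu<\delta^P\leq\delta$. If $\nu$ were not measurable in
$P$, then $i_{P\infty}\rest\nu$ would be cofinal in $\delta^+$. But this map
is in $L[x]$, by Fact \ref{f:hulls}.
\end{rem}

\section{Successors of regular cardinals}\label{sec:open}

The only uncountable cardinals $\kappa$ at which $\Mm_\kappa^{L[x]}$ remains
unanalyzed are those of the form $\delta^+$ with $\delta$ regular, including
$\delta=\om$. We have not been able to settle this case.

There are easy bounds. If $G$ is $\Col(\om,\delta)$-generic over $L[x]$, then
$\HOD^{L[x,G]}\sub\Mm_{\delta^+}$ by homogeneity. If $\delta>\om$, then
$\Mm_{\delta^+}\sub\Mint$, by (\ref{e:size}) and $\GCH$. The lower bound is
not attained at all successor cardinals, since $\Mm_{\aleph_{\om+1}}$ does not
model $\AC$. The obstacle to our method is that Lemma \ref{l:N} needs room
above $\lambda$. We know of no directed family of iterates which is dense
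among the ${<\delta^+}$-grounds.

\begin{ques}
Is $\Mm_{\om_1}^{L[x]}=\HOD^{L[x]}$ for a cone of reals $x$? If $\delta$ is
weakly compact in $L[x]$, is $\Mm_{\delta^+}^{L[x]}=\Mm_\delta^{L[x]}$?
\end{ques}

\end{document}
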